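# The Size of Attraction Domains of Steady States in Markovian Open Quantum Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** The attraction domain of a non-unique steady state of a Lindblad equation is known to be an affine slice of the state space and to have measure zero. This article determines how large it is. For every finite-dimensional system and every steady state, we compute the dimension and the intrinsic volume of the attraction domain. We show that a uniformly random initial state ends within distance ε of the steady state with probability asymptotic to $C\varepsilon^\kappa$, and we identify $C$ and the integer $\kappa$. We also find the largest probability of approaching a target that is compatible with $q$ orthogonal steady states, and a system that attains it. Finally, we determine all attraction domains of the Buča–Prosen open XXZ chain for every length at least five.

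**Keywords:** open quantum systems; Lindblad master equations; attraction domain; random quantum states; XXZ chain.

## 1. Introduction

Dissipative state preparation relies on the fact that a unique steady state of a Lindblad equation attracts every initial state [1]. When there are several steady states, the limit depends on the initial values of the non-decaying observables [2, 3]. Zhang and Zhang [4] gave a necessary and sufficient condition of this kind for membership in an attraction domain. They deduced that the domain is an affine slice of the state space, and that it is a null set unless the steady state is unique. See [5, Section 8.1] for a recent review.

These results do not tell large domains from small ones. The affine space in [4] has the same dimension for all steady states of a system, although the domain inside it may be a single point. Moreover, preparation is only ever required to finite accuracy, and a null set may have a neighbourhood of nearly full measure.

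We answer both questions.

- Theorem 1 gives the exact dimension and volume of every attraction domain.
- Theorem 2 gives the leading term of the probability of reaching a steady state with accuracy ε.
- Theorem 3 replaces "measure zero" by an optimal bound valid at every accuracy. Proposition 1 is a converse for systems with few non-decaying observables.
- Theorem 4 solves the spin chain of [6], which was treated in [4] for four sites, at all greater lengths.

Our starting point is the known structure of the asymptotic dynamics [2, 7, 8] and the absorption operators of [9]. The Gaussian model of random states and the volume of the whole state space are from [10]. Volumes of sets of bipartite states with a fixed marginal were studied in [11, 12]; these correspond to one block and no transient subspace below. Concentration over initial states was studied in [13] and, for relaxation of open systems, in [14].

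## 2. Preliminaries

Let $\mathcal H\cong\mathbb C^N$, with operators $\mathcal B(\mathcal H)$ and density operators $\mathcal D(\mathcal H)$. We write $\|\cdot\|_1$ for the trace norm and $\|\cdot\|$ for the Hilbert–Schmidt norm. Volumes and adjoints of superoperators refer to the latter. A channel is a completely positive trace-preserving map. The system is

$$\dot\rho=\mathcal L\rho=-\mathrm i[H,\rho]+\sum_j\Big(L_j\rho L_j^\dagger-\tfrac12\{L_j^\dagger L_j,\rho\}\Big).\tag{1}$$

**Definition 1.** For a state $\rho_{\rm ss}$ with $\mathcal L\rho_{\rm ss}=0$ and for $\varepsilon\ge0$, set

$$\mathrm{DoA}_\varepsilon[\rho_{\rm ss}]=\{\rho\in\mathcal D(\mathcal H):\ \lim_{t\to\infty}\|e^{t\mathcal L}\rho-\rho_{\rm ss}\|_1\le\varepsilon\}.$$

The limit exists because the distance is nonincreasing. The attraction domain is $\mathrm{DoA}=\mathrm{DoA}_0$.

We use the following structure theorem [2, 7, 8]. There is an orthogonal decomposition

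$$\mathcal H=\Big(\bigoplus_k A_k\otimes B_k\Big)\oplus T,$$

together with positive definite states $\tau_k$ on $B_k$ and a Hermitian element $h$ of $\mathcal M=\bigoplus_k\mathcal B(A_k)$, with these properties.

- The eigenoperators of $\mathcal L$ with eigenvalues in $\mathrm i\mathbb R$ span the range of the map $\iota(y)=\bigoplus_k y_k\otimes\tau_k$, $y\in\mathcal M$.
- On this range, $e^{t\mathcal L}\iota(y)=\iota(e^{-\mathrm iht}ye^{\mathrm iht})$.
- The spectral projection onto it is $\iota\Lambda$, where $\Lambda:\mathcal B(\mathcal H)\to\mathcal M$ is a channel, and $e^{t\mathcal L}(\mathrm{id}-\iota\Lambda)\to0$.

Put $a_k=\dim A_k$, $b_k=\dim B_k$, $d=\dim T$, $\alpha=\sum_ka_k$ and $J=\sum_ka_k^2$. Then $J$ is the number of independent non-decaying observables in [4]; they span $\Lambda^\dagger(\mathcal M)$. The steady states are the operators $\iota(x)$, where $x\in\mathcal M$ is a state commuting with $h$.

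Let $P_k$ and $Q$ project onto $A_k\otimes B_k$ and $T$. Let $\Theta=\bigoplus_k\Theta_k$ be the restriction of $\Lambda$ to $\mathcal B(T)$. The next lemma is essentially known [8], and its case of zero distance is the criterion of [4].

**Lemma 1.** *For all $X\in\mathcal B(\mathcal H)$,*

$$\Lambda(X)=\bigoplus_k\mathrm{tr}_{B_k}(P_kXP_k)+\Theta(QXQ).\tag{2}$$

*If $\rho_{\rm ss}=\iota(x)$ is steady, then $\lim_{t\to\infty}\|e^{t\mathcal L}\rho-\rho_{\rm ss}\|_1=\|\Lambda\rho-x\|_1$.*

*Proof.* Let $u\in\mathcal M$ be unitary, so that $\omega=\Lambda^\dagger(u)$ is a contraction. Write $\tau_k=\sum_jt_j|e_j\rangle\langle e_j|$ with all $t_j>0$. Since $\Lambda\iota=\mathrm{id}$, every unit vector $\phi\in A_k$ satisfies

$$\sum_jt_j\langle u_k\phi\otimes e_j|\,\omega\,|\phi\otimes e_j\rangle=1.$$

Hence $\omega(\phi\otimes e_j)=u_k\phi\otimes e_j$. The same argument applies to $\omega^\dagger$, so $\omega=(\bigoplus_ku_k\otimes I)\oplus Q\omega Q$. Unitaries span $\mathcal M$, and (2) follows. The second claim holds because $\iota$ preserves the trace norm and $[x,h]=0$. □

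**Definition 2.** For $n\ge1$, let $G$ be an $N\times n$ matrix of independent standard complex Gaussians, and let $\mu_n$ be the law of $GG^\dagger/\mathrm{tr}\,GG^\dagger$.

Thus $\mu_1$ is the uniform measure on pure states. The measure $\mu_N$ is the normalized Euclidean volume on $\mathcal D(\mathcal H)$ [10], which is the measure constructed in [4] up to normalization.

For an $a\times m$ standard Gaussian matrix $G$ with $m\ge a$, the matrix $GG^\dagger$ has the Wishart density [15]

$$\frac{e^{-\mathrm{tr}\,w}\det(w)^{m-a}}{\gamma_a(m)}\quad(w>0),\qquad \gamma_a(m)=(2\pi)^{a(a-1)/2}\prod_{j=0}^{a-1}\Gamma(m-j).$$

Suppose that $nb_k\ge a_k$ for all $k$, which always holds for $n=N$. For Hermitian $y\in\mathcal M$ define

$$F(y)=\frac{\pi^{-nd}}{\prod_k\gamma_{a_k}(nb_k)}\int_{\Theta(gg^\dagger)<y}\ \prod_k\det\big(y_k-\Theta_k(gg^\dagger)\big)^{nb_k-a_k}\,dg,\tag{3}$$

where $g$ ranges over $\mathbb C^{d\times n}$. For $d=0$ the integral means evaluation at $g=0$.

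**Lemma 2.** *Under this assumption, $\Lambda(GG^\dagger)$ has density $e^{-\mathrm{tr}\,y}F(y)$. For $\rho\sim\mu_n$, the operator $\Lambda\rho$ has density $\Gamma(nN)\alpha^{-1/2}F$ on the hyperplane $\mathrm{tr}\,y=1$.*

*Proof.* By (2), $\Lambda(GG^\dagger)=\bigoplus_kG_kG_k^\dagger+\Theta(gg^\dagger)$. Here $G_k$ and $g$ are independent standard Gaussian matrices of sizes $a_k\times nb_k$ and $d\times n$. Condition on $g$, insert the Wishart densities, and use $\mathrm{tr}\,\Theta(gg^\dagger)=\|g\|^2$. This gives the first claim.

The function $F$ is homogeneous of degree $nN-J$. Writing $y=tu$ with $\mathrm{tr}\,u=1$ gives $dy=\alpha^{-1/2}t^{J-1}dt\,du$. Integration over $t$ gives the second claim. □

We also use Prékopa's theorem [16]: integrating a log-concave function over some of its variables gives a log-concave function of the others.

## 3. Main Results

Fix a steady state $\rho_{\rm ss}=\iota(x)$. Let $S_k$ be the range of $x_k$, let $r_k=\dim S_k$, and let $\Pi\in\mathcal M$ be the support projection of $x$. Write $\Pi^\perp=I-\Pi$ and define

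$$V=\ker\Lambda^\dagger(\Pi^\perp),\qquad v=\dim V,\qquad s=\sum_kr_k^2.$$

By (2),

$$V=\Big(\bigoplus_kS_k\otimes B_k\Big)\oplus T_0,\qquad T_0=\ker\Theta^\dagger(\Pi^\perp).$$

Physically, $V$ consists of the vectors that are absorbed in the support of $\rho_{\rm ss}$ with probability one. It is the eigenspace of the absorption operator [9] for the eigenvalue 1.

Let $\Lambda_V$ be the restriction of $\Lambda$ that maps Hermitian operators on $V$ to Hermitian elements of $\bigoplus_k\mathcal B(S_k)$. Let $F_V$ be the function (3) with $(A_k,T,n)$ replaced by $(S_k,T_0,v)$, omitting blocks with $r_k=0$.

**Theorem 1.** *For every steady state, $\mathrm{DoA}[\rho_{\rm ss}]=\{\rho\in\mathcal D(V):\Lambda_V\rho=x\}$. This set contains a state with range $V$, and*

$$\dim\mathrm{DoA}[\rho_{\rm ss}]=v^2-s.\tag{4}$$

*Its volume in that dimension is*

$$\mathrm{vol}\,\mathrm{DoA}[\rho_{\rm ss}]=\gamma_v(v)\,\det(\Lambda_V\Lambda_V^\dagger)^{1/2}\,F_V(x).\tag{5}$$

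*In particular, if $T_0=0$, the volume is*

$$\gamma_v(v)\prod_{k:\,r_k>0}\frac{b_k^{\,r_k^2/2}\,\det(x_k|_{S_k})^{vb_k-r_k}}{\gamma_{r_k}(vb_k)}.$$

*Proof.* If $\Lambda\rho=x$, then $\mathrm{tr}(\rho\Lambda^\dagger(\Pi^\perp))=0$, so $\rho$ is supported in $V$. With Lemma 1 this gives the first claim.

Let $Q_0$ project onto $T_0$, and let $y\in\bigoplus_k\mathcal B(S_k)$ be positive definite. For small $\eta>0$, the operator

$$X=\eta Q_0+\bigoplus_k\big(y_k-\eta\Theta_k(Q_0)\big)\otimes I/b_k$$

is positive definite on $V$ and satisfies $\Lambda_VX=y$. Thus $\Lambda_V$ is onto. Also, the compact fibre $K_y=\{X\ge0:\Lambda_VX=y\}$ has nonempty interior in an affine space of dimension $v^2-s$. Taking $y=x$ proves (4).

Now let $G$ be a $v\times v$ standard Gaussian matrix. Then $GG^\dagger$ has density $e^{-\mathrm{tr}X}/\gamma_v(v)$ on the positive cone. By Fubini's theorem, $\Lambda_V(GG^\dagger)$ has density

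$$\frac{e^{-\mathrm{tr}\,y}\ \mathrm{vol}\,K_y}{\gamma_v(v)\det(\Lambda_V\Lambda_V^\dagger)^{1/2}}.$$

The proof of Lemma 2 shows that this equals $e^{-\mathrm{tr}\,y}F_V(y)$ almost everywhere.

Both expressions are continuous on $y>0$. The function $\mathrm{vol}\,K_y$ is finite, positive and log-concave there, hence continuous. For $F_V$ we use dominated convergence. The domain of integration lies in $\|g\|^2\le\mathrm{tr}\,y$, and its boundary lies in the zero set of a polynomial in $g$ that does not vanish at $g=0$. We may therefore set $y=x$, which gives (5).

If $T_0=0$, then $\Lambda_V\Lambda_V^\dagger$ multiplies block $k$ by $b_k$, which gives the last formula. □

Thus membership reduces to a support condition and $s-1$ real equations, and no fewer linear equations suffice on $\mathcal D(V)$. The domain is a single point exactly when $T_0=0$ and $x$ lives in one block with $b_k=1$.

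Since $N-v\ge\sum_k(a_k-r_k)$ and $N+v\ge a_k+r_k$, we have $v^2-s\le N^2-J$, with equality when $x>0$. A non-unique steady state forces $J\ge2$, so the nullity of the domain in [4] follows.

We now pass to finite accuracy. Let $Q_1=Q-Q_0$. Let $F^0$ be the function (3) with each Kraus operator $K$ of each $\Theta_k$ replaced by $K^0=KQ_0+\Pi^\perp KQ_1$. Let $\mathbb B$ be the set of traceless Hermitian $Z\in\mathcal M$ with $\|Z\|_1\le1$.

**Theorem 2.** *Suppose that either*

*(a) $nb_k\ge a_k$ for all $k$, or*

*(b) $T=0$ and $nb_k\ge r_k$ for all $k$.*

*Then there is $C\in(0,\infty)$ such that, as $\varepsilon\downarrow0$,*

$$\mu_n(\mathrm{DoA}_\varepsilon[\rho_{\rm ss}])=C\varepsilon^\kappa(1+o(1)),\qquad \kappa=n(N-v)+\sum_ka_kr_k-1.\tag{6}$$

*In case (a),*

$$C=\Gamma(nN)\,\alpha^{-1/2}\int_{\mathbb B}F^0(x+\Pi^\perp Z\Pi^\perp)\,dZ.$$

*In particular, for the Euclidean measure $\mu_N$, (6) holds for every system and every steady state.*

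*Proof.* (a) By Lemmas 1 and 2,

$$\mu_n(\mathrm{DoA}_\varepsilon[\rho_{\rm ss}])=\Gamma(nN)\,\alpha^{-1/2}\,\varepsilon^{J-1}\int_{\mathbb B}F(x+\varepsilon Z)\,dZ.\tag{7}$$

Let $0<\varepsilon\le1$. In (3), substitute $g=(Q_0+\sqrt\varepsilon\,Q_1)f$. The Jacobian is $\varepsilon^{nd_1}$, where $d_1=\mathrm{rank}\,Q_1$. Put

$$R_\varepsilon=\Pi+\varepsilon^{-1/2}\Pi^\perp,\qquad D_\varepsilon=R_\varepsilon\big(x+\varepsilon Z-\Theta(gg^\dagger)\big)R_\varepsilon.$$

The domain of integration becomes $D_\varepsilon>0$, and the $k$th determinant in (3) equals $\varepsilon^{a_k-r_k}\det D_{\varepsilon,k}$. Since $\Pi^\perp KQ_0=0$, we have $R_\varepsilon Kg=(K^0+\sqrt\varepsilon\,\Pi KQ_1)f$. Hence

$$D_\varepsilon\longrightarrow D_0=x+\Pi^\perp Z\Pi^\perp-\bigoplus_k\sum_KK^0ff^\dagger K^{0\dagger}.$$

We check that the limit can be taken under the integral. Since $\sqrt\varepsilon R_\varepsilon$ is a contraction, $D_\varepsilon\le2I$, so the integrand is uniformly bounded. If $D_\varepsilon>0$, then

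$$\|Q_0f\|^2\le\|g\|^2\le\mathrm{tr}(x+\varepsilon Z)=1.$$

If $d_1>0$, let $\lambda>0$ be the least nonzero eigenvalue of $\Theta^\dagger(\Pi^\perp)$. The inequality $\mathrm{tr}(\Pi^\perp D_\varepsilon)\ge0$ gives

$$\lambda\|Q_1f\|^2\le\mathrm{tr}(\Pi^\perp Z)\le1.$$

So $f$ stays in a fixed bounded set.

Finally, $D_0>0$ when $f=0$ and $Z$ is a small traceless operator that is positive definite on the range of $\Pi^\perp$. Therefore $\det D_0$ is a nonzero polynomial in $(Z,f)$. Its zero set is null, and the limiting integral is positive.

Dominated convergence in (7) now gives the stated constant and the exponent

$$J-1+nd_1+\sum_k(nb_k-a_k)(a_k-r_k).$$

This equals $\kappa$, because $N-v=d_1+\sum_kb_k(a_k-r_k)$.

(b) Here $Y=\Lambda(GG^\dagger)=\bigoplus_kG_kG_k^\dagger$. Put $m_k=nb_k$. Let $G_k'$ consist of the rows of $G_k$ belonging to $S_k$, and let $W_k=G_k'G_k'^\dagger$. Rotate the columns, depending only on $G_k'$, so that $G_k'=(W_k^{1/2},0)$. The remaining rows $(U_k,U_k')$ are still standard Gaussian and independent of $W_k$. Then

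$$Y_k=\begin{pmatrix}W_k&W_k^{1/2}U_k^\dagger\\U_kW_k^{1/2}&U_kU_k^\dagger+U_k'U_k'^\dagger\end{pmatrix}.$$

By homogeneity, $\Lambda\rho$ has the law of $Y$ conditioned on $\mathrm{tr}\,Y=1$. As coordinates we use $U$, $U'$ and the traceless part $W^\circ$ of $W=\bigoplus_kW_k$. The conditional density is proportional to $\prod_k\det(W_k)^{m_k-r_k}$. It is continuous and positive at $(W,U,U')=(x,0,0)$.

Substitute $W^\circ=x^\circ+\varepsilon Z$, $U=\varepsilon u$ and $U'=\sqrt\varepsilon\,u'$. The Jacobian is ε to the power

$$s-1+\sum_k\big[2r_k(a_k-r_k)+(a_k-r_k)(m_k-r_k)\big]=\kappa.$$

For small ε, the event $\|Y-x\|_1\le\varepsilon$ confines $(Z,u,u')$ to a fixed bounded set, because $x$ is invertible on its support. On this set,

$$\frac{Y-x}{\varepsilon}\longrightarrow E=\begin{pmatrix}Z-\|u'\|^2\,\Pi/\mathrm{tr}\,\Pi&x^{1/2}u^\dagger\\ux^{1/2}&u'u'^\dagger\end{pmatrix}.$$

The dilation $(Z,u,u')\mapsto(cZ,cu,\sqrt c\,u')$ multiplies $E$ by $c$, so the level set $\|E\|_1=1$ is null. The set $\|E\|_1<1$ is a neighbourhood of the origin. Dominated convergence proves (6). □

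If $T=0$ and $nb_k<r_k$ for some $k$, the probability vanishes for small ε, since the $k$th block of $\Lambda\rho$ has rank at most $nb_k$. So when $T=0$ the order of decay is settled for every $n$, including pure initial states.

When $T\ne0$, hypothesis (a) cannot simply be dropped. Take $N=3$, $H=0$, $L_1=|1\rangle\langle3|$, $\rho_{\rm ss}=|1\rangle\langle1|$ and $n=1$, so that $\kappa=2$. The populations $p_i$ are uniform on the simplex, and $\|\Lambda\rho-x\|_1=2\sqrt{p_2(p_1+p_2)}$. For $\varepsilon\le2$ the probability is $\frac{\varepsilon^2}{4}\big(1+2\ln\frac2\varepsilon\big)$, which has a logarithmic correction.

Next we ask how well any design can perform if it leaves several steady states. For $2\le q\le N$ define

$$w_q(\varepsilon)=\mu_n\Big\{\rho:\ \sum_{i=1}^q\Big|\rho_{ii}-\frac1q\sum_{j=1}^q\rho_{jj}\Big|\le\varepsilon\Big\}.$$

**Theorem 3.** *Suppose that (1) has $q\ge2$ steady states with mutually orthogonal supports. For every target $\sigma\in\mathcal D(\mathcal H)$, every $n\ge1$ and every $\varepsilon>0$,*

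$$\mu_n\Big\{\rho:\ \inf_{t\ge0}\|e^{t\mathcal L}\rho-\sigma\|_1\le\varepsilon\Big\}\le w_q(\varepsilon).\tag{8}$$

*For each $N$ and $q$, there are one system and one steady state that give equality for all $n$ and ε. Moreover, every non-unique steady state satisfies*

$$\mu_n(\mathrm{DoA}_\varepsilon[\rho_{\rm ss}])\le(nN-1)\binom{2n-2}{n-1}4^{1-n}\,\varepsilon,\tag{9}$$

*and the constant is optimal.*

*Proof.* The hypothesis gives $\alpha\ge q$. Choose nonzero, mutually orthogonal projections $\Pi_1,\dots,\Pi_q\in\mathcal M$ that commute with $h$ and sum to $I$. The operators $E_i=\Lambda^\dagger(\Pi_i)$ are positive, sum to $I$, and are conserved by (1).

By (2), there are orthonormal vectors $e_1,\dots,e_q$ with $E_ie_j=\delta_{ij}e_j$. Put $R=I-\sum_i|e_i\rangle\langle e_i|$, so that $E_i=|e_i\rangle\langle e_i|+RE_iR$. Define

$$p_i=\langle e_i|\rho|e_i\rangle,\qquad\theta=\sum_ip_i,\qquad u_i=p_i/\theta,\qquad c_i=\mathrm{tr}(E_i\sigma)-\mathrm{tr}(E_iR\rho R).$$

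Then $\sum_ic_i=\theta$. A measurement cannot increase trace distance, so for all $t\ge0$,

$$\|e^{t\mathcal L}\rho-\sigma\|_1\ge\sum_i|\mathrm{tr}\,E_i(\rho-\sigma)|=\sum_i|\theta u_i-c_i|.$$

In the Gaussian model, the squared norms of the rows belonging to $e_1,\dots,e_q$ are independent Gamma variables of shape $n$. Hence $u$ has the Dirichlet density proportional to $\prod_iu_i^{n-1}$. It is independent of the sum of these squared norms and of the other rows, and therefore of $(\theta,c)$.

We now use a symmetrization argument in the spirit of Anderson [17]. For fixed θ, consider

$$\varphi(c)=\Pr\Big(\sum_i|\theta u_i-c_i|\le\varepsilon\Big)$$

on the hyperplane $\sum_ic_i=\theta$. By Prékopa's theorem, φ is log-concave. It is also invariant under permutations of the coordinates. Averaging $c$ over permutations gives $\varphi(c)\le\varphi(\theta/q,\dots,\theta/q)$. Taking expectations proves (8).

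For equality, take $H=0$ and the coupling operators $|i\rangle\langle i|$ for $i\le q$ and $|i\rangle\langle j|$ for $i\le q<j$. Every state converges to $\sum_{i\le q}\big(\rho_{ii}+(1-\theta)/q\big)|i\rangle\langle i|$. Its distance from the steady state $\sigma=q^{-1}\sum_{i\le q}|i\rangle\langle i|$ is exactly the quantity in the definition of $w_q$.

Non-uniqueness gives $\alpha\ge2$, so (8) applies with $q=2$. In that case $w_2(\varepsilon)=\Pr(|u_1-\frac12|\le\varepsilon/(2\theta))$. The density of $u_1$ is maximal at $\frac12$, where it equals $4^{1-n}\Gamma(2n)/\Gamma(n)^2$. Also $\mathbb E\,\theta^{-1}=(nN-1)/(2n-1)$. This gives (9). By dominated convergence, $w_2(\varepsilon)/\varepsilon$ tends to the constant in (9) as $\varepsilon\downarrow0$. □

The right side of (9) is $(N-1)\varepsilon$ for pure initial states, and about $N^{3/2}\varepsilon/\sqrt\pi$ for the Euclidean measure. At fixed accuracy, however, a large system can behave very differently from what nullity suggests. The next statement adapts the second-moment argument of canonical typicality [13].

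**Proposition 1.** *Let $x_*=\Lambda(I/N)$. Then*

$$\int\|\Lambda\rho-x_*\|_1^2\,d\mu_n(\rho)\le\frac{J-1}{nN+1}.$$

*If $[x_*,h]=0$, as happens when $T=0$ or when there are no persistent oscillations, then*

$$\mu_n(\mathrm{DoA}_\varepsilon[\iota(x_*)])\ge1-\frac{J-1}{(nN+1)\varepsilon^2}.$$

*Proof.* By (2), $x_*>0$. Choose a basis $I,O_1,\dots,O_{J-1}$ of the Hermitian part of $\mathcal M$ that is orthonormal for the inner product $\mathrm{Re}\,\mathrm{tr}(x_*OO')$.

Let $Z=\Lambda\rho-x_*$. Then $\|Z\|_1=\mathrm{tr}(OZ)$ for some Hermitian $O$ with $O^2\le I$, and $O$ has norm at most one in this inner product. Since $\mathrm{tr}\,Z=0$, the Cauchy–Schwarz inequality gives $\|Z\|_1^2\le\sum_j[\mathrm{tr}(O_jZ)]^2$.

The operator $\omega_j=\Lambda^\dagger(O_j)$ is traceless, and $\mathrm{tr}(O_jZ)=\mathrm{tr}(\omega_j\rho)$. The state ρ is a marginal of a uniformly random unit vector in $\mathbb C^{nN}$, so this variable has second moment $\mathrm{tr}(\omega_j^2)/(N(nN+1))$. Kadison's inequality gives $\mathrm{tr}(\omega_j^2)\le\mathrm{tr}\,\Lambda^\dagger(O_j^2)=N$. Summing over $j$ proves the first claim, and Markov's inequality gives the second. □

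## 4. Example

Consider a chain of $\ell$ spins, with $\sigma^+=|1\rangle\langle0|$, $\sigma^-=|0\rangle\langle1|$ and $\sigma^z=|1\rangle\langle1|-|0\rangle\langle0|$. Let

$$H=\sum_{j=1}^{\ell-1}\big[2(\sigma_j^+\sigma_{j+1}^-+\sigma_j^-\sigma_{j+1}^+)+\Delta\sigma_j^z\sigma_{j+1}^z\big],$$

$$L_1=c_1L,\qquad L_2=c_2L^\dagger,\qquad L=\sigma_1^+\sigma_\ell^-,$$

where $\Delta\ne0$ and $c_1c_2\ne0$.

Buča and Prosen [6] found two symmetries of this system. One is the magnetization $\mathsf M=\sum_j\sigma_j^z$. The other is the operator $\mathsf S$ that reflects the chain and flips every spin. Their argument gives a lower bound on the number of steady states and leaves further degeneracy open. In [4], the case $\ell=4$, $\Delta=1$ was computed and four oscillating observables were found.

Let $\Pi_m$ project onto $\mathsf M=m$. Let $\mathcal G_\ell$ be the algebra generated by $\mathsf M$ and $\mathsf S$, which is spanned by the operators $\Pi_m$ and $\mathsf S\Pi_m$.

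**Theorem 4.** *Let $\ell\ge5$. Then $T=0$, every trajectory converges, and the non-decaying observables are exactly the elements of $\mathcal G_\ell$. Hence $J=2\ell+2$, and $\rho\in\mathrm{DoA}[\rho_{\rm ss}]$ if and only if*

$$\mathrm{tr}\,\Pi_m(\rho-\rho_{\rm ss})=\mathrm{tr}\,\mathsf S\Pi_m(\rho-\rho_{\rm ss})=0,\qquad m=-\ell,-\ell+2,\dots,\ell.$$

*Proof.* We work inwards from the ends of the chain, as is customary in uniqueness proofs for boundary-driven chains [18].

*Step 1: reduction to commutators.* This step is standard [2]. The subspace $T^\perp$ is the support of a steady state, so it is invariant under $L_1$, $L_2$ and $\mathrm iH+\frac12\sum_jL_j^\dagger L_j$. It is therefore invariant under $L$, $L^\dagger$ and $H$, and so is $T$. A state supported in $T$ could never leave it. Hence $T=0$, and there is a positive definite steady state.

If $\mathcal L^\dagger X=\mathrm i\beta X$ with β real, then $\mathcal L^\dagger(X^\dagger X)=\sum_j[L_j,X]^\dagger[L_j,X]$. Taking the expectation in that steady state shows that $[L_j,X]=0$. The eigenspace is therefore

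$$\mathcal N_\ell(\beta)=\{X:\ [L,X]=[L^\dagger,X]=0,\ [H,X]=\beta X\}.$$

We have $\mathcal G_\ell\subseteq\mathcal N_\ell(0)$. For a single site, define $\mathcal N_1(0)=\mathcal B(\mathbb C^2)=\mathcal G_1$ and $\mathcal N_1(\beta)=0$ for $\beta\ne0$.

For $\ell=2$, an operator commuting with $L$ and $L^\dagger$ is the direct sum of a scalar on $\mathrm{span}\{|01\rangle,|10\rangle\}$ and an operator on $\mathrm{span}\{|00\rangle,|11\rangle\}$. Such operators form $\mathcal G_2$. So $\mathcal N_2(0)=\mathcal G_2$, and $\mathcal N_2(\beta)=0$ for $\beta\ne0$.

*Step 2: removing the end spins.* Let $\ell\ge3$ and $X\in\mathcal N_\ell(\beta)$. The projection $P=LL^\dagger+L^\dagger L$ selects the states $|10\rangle$ and $|01\rangle$ of sites $1$ and $\ell$. Since $X$ commutes with $L$ and $L^\dagger$, we have $XP=PX=P\otimes Y$, with $Y$ acting on the inner chain.

Let primes denote operators of the inner chain. Taking matrix elements on the two end sites gives

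$$\langle10|H|10\rangle+\langle01|H|01\rangle=2H',$$

so $[H',Y]=\beta Y$. Also, $X$ commutes with $(I-P)HP$ and with $PH(I-P)$. For $\ell\ge4$,

$$\langle01|H(I-P)H|10\rangle=8\,\sigma_2^+\sigma_{\ell-1}^-=8L',$$

so $Y$ commutes with $L'$ and $L'^\dagger$. Thus $Y\in\mathcal N_{\ell-2}(\beta)$.

Let $\mathcal K_\ell$ be the largest $H$-invariant subspace of $\ker P$. Suppose that $Y=0$. Then $XH^jP=(H-\beta)^jXP=0$ for all $j$, so $X$ vanishes on $\mathcal K_\ell^\perp$. The same holds for $X^\dagger$. Hence

$$Y=0\ \Longrightarrow\ X\in\mathcal B(\mathcal K_\ell).\tag{10}$$

*Step 3: computing $\mathcal K_\ell$.* Let $\psi\in\ker P$ be an eigenvector of $H$, with amplitudes $\psi(c)$ on bit strings $c$. If $\psi(c')=0$, the eigenvalue equation at $c'$ says that ψ sums to zero over the strings obtained from $c'$ by swapping two unequal adjacent bits. Call these strings the neighbours of $c'$. Call the pair of sites $(j,\ell+1-j)$ *rung* $j$.

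First, ψ is supported on palindromes. Otherwise, take the least $j$ such that some string $c$ in the support has unequal bits on rung $j$. Then $j\ge2$. Let $z$ be the common bit of $c$ on rung $j-1$. After a reflection, we may assume that $c_j\ne z$ and $c_{\ell+1-j}=z$. Swap sites $j-1$ and $j$ to obtain $c'$, so that $\psi(c')=0$ by minimality. The only neighbour of $c'$ with equal bits on each of the first $j-1$ rungs is $c$. This forces $\psi(c)=0$, a contradiction.

Next, let $c$ be a palindrome with $c_j\ne c_{j+1}$, where $j+1\le\lceil\ell/2\rceil$. Swap these two sites to obtain the non-palindrome $c'$.

- If $j+1\le\lfloor\ell/2\rfloor$, the palindromic neighbours of $c'$ are $c$ and the string $\tilde c$ obtained from $c$ by exchanging rungs $j$ and $j+1$. So $\psi(\tilde c)=-\psi(c)$.
- If $j+1$ is the middle site of an odd chain, the only palindromic neighbour is $c$. So $\psi(c)=0$.

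The support is thus closed under permutations of rungs. For odd $\ell$, a nonconstant palindrome can be permuted so that its innermost rung differs from the middle site. Hence only constant strings occur.

For even $\ell$, no two palindromes are neighbours, so all strings in the support have the same $\sigma^z\sigma^z$ energy. If $\ell\ge6$, a nonconstant half-string can be rearranged to have exactly one domain wall, and also to have exactly two. Since $\Delta\ne0$, again only constant strings occur.

Therefore, for $\ell\ne4$, we have $\mathcal K_\ell=\mathrm{span}\{|0\cdots0\rangle,|1\cdots1\rangle\}$. On this space $H$ is a scalar, and $\mathcal B(\mathcal K_\ell)\subseteq\mathcal G_\ell$.

For $\ell=4$ there is one more vector, $\Psi=(|0110\rangle-|1001\rangle)/\sqrt2$. It has energy $-\Delta$, whereas the constant strings have energy $3\Delta$. It spans the sector $\mathsf M=0$, $\mathsf S=-1$, so $|\Psi\rangle\langle\Psi|\in\mathcal G_4$. In all cases, the elements of $\mathcal B(\mathcal K_\ell)$ that commute with $H$ belong to $\mathcal G_\ell$.

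*Step 4: conserved observables.* Let $X\in\mathcal N_\ell(0)$. By induction, $Y\in\mathcal G_{\ell-2}$. On the range of $P$, the operators $\mathsf M$ and $\mathsf S$ act as $I\otimes\mathsf M'$ and $I\otimes\mathsf S'$. So some $X_0\in\mathcal G_\ell$ satisfies $(X-X_0)P=0$. By (10) and Step 3, $X-X_0\in\mathcal G_\ell$. Hence $\mathcal N_\ell(0)=\mathcal G_\ell$ for every $\ell$.

*Step 5: oscillating observables.* Let $\beta\ne0$. For $\ell\ne4$, (10) and Step 3 show that $\mathcal N_{\ell-2}(\beta)=0$ implies $\mathcal N_\ell(\beta)=0$. This settles all odd lengths. For even lengths it remains to treat $\ell=6$.

For $\ell=4$, (10) leaves only $\beta=\pm4\Delta$. The space $\mathcal N_4(4\Delta)$ is spanned by $|0000\rangle\langle\Psi|$ and $|1111\rangle\langle\Psi|$.

Suppose that $0\ne X\in\mathcal N_6(\beta)$. Then $Y\ne0$, and after taking adjoints we may assume that $\beta=4\Delta$. Put $\Pi_-=\Pi_0(I-\mathsf S)/2$. By the form of $Y$, the operator $X'=\Pi_mX\Pi_-$ is nonzero for $m=4$ or $m=-4$.

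Both $X'^\dagger X'$ and $X'X'^\dagger$ lie in $\mathcal N_6(0)=\mathcal G_6$, so they are multiples of $\Pi_-$ and $\Pi_m$. Thus $X'$ is a multiple of a unitary between these two six-dimensional sectors. The relation $HX'=X'(H+4\Delta)$ then gives

$$\mathrm{tr}(H\Pi_m)=\mathrm{tr}(H\Pi_-)+24\Delta.\tag{11}$$

We compute both traces. Summing over the position of the single reversed spin gives $\mathrm{tr}(H\Pi_m)=(3+1+1+1+1+3)\Delta=10\Delta$.

Among the 20 strings with $\mathsf M=0$, each bond has equal bits in 8 and unequal bits in 12. So $\mathrm{tr}(H\Pi_0)=-20\Delta$. Such a string differs from its image under $\mathsf S$ at zero or four sites. Hence only the eight $\mathsf S$-fixed strings contribute to $\mathrm{tr}(H\mathsf S\Pi_0)$. In their sum only the central bond survives, giving $-8\Delta$.

Therefore $\mathrm{tr}(H\Pi_-)=-6\Delta$, and (11) reads $10\Delta=18\Delta$. This is impossible. So $\mathcal N_\ell(\beta)=0$ for all $\ell\ge5$ and $\beta\ne0$, and Lemma 1 completes the proof. □

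The block data can now be read off from $\mathcal G_\ell$. Each pair of magnetizations $\pm m\ne0$ gives a block with $a=2$ and $b=\binom{\ell}{(\ell+m)/2}$. For even $\ell$, there are two more blocks with $a=1$ and $b=\frac12\big[\binom{\ell}{\ell/2}\pm2^{\ell/2}\big]$.

Each sector of nonzero magnetization, and each parity sector at zero magnetization, therefore has exactly one steady state. Theorem 1 gives the volume of every attraction domain in closed form. For a full-rank steady state the dimension is $4^\ell-2\ell-2$, and $\kappa=2\ell+1$ for all $n\ge2$.

Although all these domains are null sets, Proposition 1 shows that a random pure state ends within ε of one particular steady state with probability at least

$$1-\frac{2\ell+1}{(2^\ell+1)\varepsilon^2}.$$

For $\ell=4$, the proof gives the blocks $(a,b)=(3,1),(2,4),(1,5)$, and so $J=14$, in agreement with [4]. The two steady states examined there both lie in affine spaces of dimension $N^2-J=242$. Their attraction domains have dimensions $0$ and $15$, and their exponents are $\kappa=15n+2$ and $\kappa=12n+1$.

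## 5. Conclusion

We have computed the dimension and volume of every attraction domain of a finite-dimensional Lindblad equation, and the leading asymptotics of the Euclidean measure of $\mathrm{DoA}_\varepsilon$. We have also found the optimal bound on the probability of approaching a target when steady states are not unique, and have classified the attraction domains of the Buča–Prosen chain. For low-rank random initial states in systems with a transient subspace, logarithmic corrections can occur, and we have no general formula outside hypothesis (a) of Theorem 2. Theorem 3 and Proposition 1 remain valid in that case.

## References

[1] S. G. Schirmer and X. Wang, Phys. Rev. A 81 (2010), 062306.

[2] B. Baumgartner and H. Narnhofer, J. Phys. A 41 (2008), 395303.

[3] V. V. Albert and L. Jiang, Phys. Rev. A 89 (2014), 022118.

[4] S. Zhang and G. Zhang, Attraction domain analysis for steady states of Markovian open quantum systems, Automatica 157 (2023), 111263.

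[5] D. Amato, P. Facchi, G. Gramegna and A. Konderak, Long-time dynamics of open quantum systems: mathematical and physical aspects, arXiv:2611.28906.

[6] B. Buča and T. Prosen, New J. Phys. 14 (2012), 073007.

[7] M. M. Wolf and D. Pérez-García, arXiv:1005.4545, Theorem 8; see also D. Amato, P. Facchi and A. Konderak, arXiv:2210.17513.

[8] V. V. Albert, B. Bradlyn, M. Fraas and L. Jiang, Phys. Rev. X 6 (2016), 041031.

[9] R. Carbone and F. Girotti, Ann. Henri Poincaré 22 (2021), 2497–2530.

[10] K. Życzkowski and H.-J. Sommers, J. Phys. A 34 (2001), 7111, and J. Phys. A 36 (2003), 10115.

[11] S. Milz and W. T. Strunz, Volumes of conditioned bipartite state spaces, arXiv:1408.3666.

[12] A. Lovas and A. Andai, Invariance of separability probability over reduced states in 4×4 bipartite systems, arXiv:1610.01410.

[13] S. Popescu, A. J. Short and A. Winter, Nature Phys. 2 (2006), 754–758.

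[14] R. Bao, arXiv:2511.01709; C. Cheng and R. Bao, arXiv:2605.07619.

[15] N. R. Goodman, Ann. Math. Statist. 34 (1963), 152–177.

[16] A. Prékopa, Acta Sci. Math. (Szeged) 34 (1973), 335–343.

[17] T. W. Anderson, Proc. Amer. Math. Soc. 6 (1955), 170–176.

[18] T. Prosen, arXiv:1205.3126; H. Yoshida, Phys. Rev. A 109 (2024), 022218.
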